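\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sc}{\mathscr{S}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Quest}{Question}

\title{Truncated Yangians are free over their Bethe subalgebras}
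\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 14M15, 17B80}
\keywords{Bethe subalgebra, truncated Yangian, affine Grassmannian slice, regular sequence}

\begin{document}

\begin{abstract}
We prove that a truncated Yangian of any simple type is a free module over the image of the Bethe subalgebra attached to any regular group element. This image is a polynomial algebra on an explicit set of coefficients of the transfer matrices, and it is maximal commutative if the element is also semisimple. The main step is geometric: on every slice through the base point of the affine Grassmannian, the classical Bethe Hamiltonians form a regular sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex algebraic group of rank $\ell$, with Lie algebra $\g$. The Yangian $Y(\g)$ has a filtration by finite-dimensional subspaces such that
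$$\gr Y(\g)\cong \C\big[G_1[[t^{-1}]]\big].$$
Here $G_1[[t^{-1}]]$ is the kernel of the evaluation map $G(\C[[t^{-1}]])\to G$, with its standard Poisson structure, and the coefficient of $t^{-k}$ in a matrix entry has degree $k$ \cite{KWWY,IR}.

Let $V_1,\ldots,V_\ell$ be the fundamental $Y(\g)$-modules. As a $\g$-module, $V_i$ is the sum of the simple module whose highest weight is the fundamental weight $\varpi_i$ and of simple modules with smaller highest weights. Hence the characters $\chi_1,\ldots,\chi_\ell$ of these modules freely generate $\C[G]^G$. For $C\in G$, define functions $\sigma_i^{(k)}$ on $G_1[[t^{-1}]]$ by
$$\chi_i(g(t)C)=\chi_i(C)+\sum_{k\geq 1}\sigma_i^{(k)}(g)\,t^{-k}.$$
The {\em Bethe subalgebra} $\Bc(C)$ of $Y(\g)$ is generated by their quantum analogues, the coefficients $\tau_i^{(k)}(C)$ of the transfer matrices with auxiliary space $V_i$ and twist $C$. An element $C$ is {\em regular} if its centralizer has dimension $\ell$.

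\begin{Th}[Ilin--Rybnikov \cite{IR}]\label{Th:IR}
For any $C\in G$, the elements $\tau_i^{(k)}(C)$ commute pairwise. Each $\tau_i^{(k)}(C)$ lies in $Y(\g)_{\leq k}$, is linear in the matrix of $C$ on $V_i$, and has image $\sigma_i^{(k)}$ in $\gr_kY(\g)$. If $C$ is regular, these elements are algebraically independent.
\end{Th}

For $\mathfrak{gl}_n$, these algebras were studied by Nazarov and Olshanski \cite{NO}.

We are interested in the images of $\Bc(C)$ in the truncations of $Y(\g)$. Let $\lambda$ be a dominant cocharacter of $G$, and let $\W^\lambda\subset G_1[[t^{-1}]]$ be the slice through the base point in the corresponding Schubert variety of the affine Grassmannian (cf.~Section~\ref{sec:slices}). With $w_0$ the longest element of the Weyl group and $\rho$ the half-sum of the positive roots, set
$$m_i:=\langle\varpi_i,-w_0\lambda\rangle,\qquad b:=m_1+\cdots+m_\ell=\langle\rho,\lambda\rangle .$$
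Then $\W^\lambda$ is an affine Poisson variety of dimension $2b$, on which $\sigma_i^{(k)}$ vanishes for $k>m_i$.

By a {\em truncated Yangian of type $\lambda$} we mean any quotient $\A$ of $Y(\g)$ such that $\gr\A$ is the quotient $\C[\W^\lambda]$ of $\gr Y(\g)$. Such algebras were introduced in \cite{KWWY}. They depend on complex parameters and are quantized Coulomb branches. That they have the stated graded algebra is shown in \cite{BFN} for simply-laced $\g$ and in \cite{NW} in general.

\begin{Quest}\label{Q:main}
Assume that $C$ is regular. Is a truncated Yangian a free module over the image of $\Bc(C)$?
\end{Quest}

This is the analogue, for Bethe subalgebras, of Kostant's theorem that $U(\g)$ is free over its center \cite{Ko}. Freeness problems of this kind were taken up by Ovsienko \cite{Ov}, by Futorny and Ovsienko \cite{FO} and, for Gelfand--Tsetlin subalgebras of Yangians, by Futorny, Molev and Ovsienko \cite{FMO}. Their interest is that freeness makes every character of the subalgebra an eigenvalue in some simple module. In Question~\ref{Q:main}, one must also identify the subalgebra: the $\tau_i^{(k)}(C)$ with $k>m_i$ need not vanish in $\A$, although their symbols do.

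Our first result is the classical counterpart of the question. Let $\F_C^\lambda$ be the subalgebra of $\C[\W^\lambda]$ generated by the $\sigma_i^{(k)}$.

\begin{Th}\label{Th:classical}
Let $C\in G$ be regular. For every $\lambda$, the $b$ functions $\sigma_i^{(k)}$, $1\leq i\leq\ell$, $1\leq k\leq m_i$, form a regular sequence in $\C[\W^\lambda]$. So $\C[\W^\lambda]$ is a free $\F_C^\lambda$-module, and the morphism
$$\sigma=(\sigma_i^{(k)})\colon\ \W^\lambda\longrightarrow\C^b$$
is flat and surjective. If $\lambda\neq0$ and $C$ is not regular, then $\sigma$ is not dominant.
\end{Th}

The second result answers Question~\ref{Q:main}.

\begin{Th}\label{Th:quantum}
Let $\A$ be a truncated Yangian of type $\lambda$, let $C\in G$ be regular, and let $\Bc_\A(C)$ be the image of $\Bc(C)$ in $\A$.
\begin{enumerate}
\item $\Bc_\A(C)$ is the polynomial algebra on the images of the $\tau_i^{(k)}(C)$, $1\leq i\leq\ell$, $1\leq k\leq m_i$, and $\gr\Bc_\A(C)=\F_C^\lambda$.
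\item $\A$ is free as a left and as a right $\Bc_\A(C)$-module.
\item For every maximal ideal $\mathfrak m$ of $\Bc_\A(C)$, the module $\A/\A\mathfrak m$ is nonzero, of Gelfand--Kirillov dimension $b$. In particular, every character of $\Bc_\A(C)$ has an eigenvector in some simple $\A$-module.
\item If $C$ is moreover semisimple, then $\Bc_\A(C)$ is a maximal commutative subalgebra of $\A$.
\end{enumerate}
\end{Th}

Let us compare with earlier work. For $G=SL_n$ and one particular $\lambda$, the slice is the nilpotent cone. In that case Theorem~\ref{Th:classical} is the type A case of Moreau's theorem on Mishchenko--Fomenko algebras \cite{Mo}; see Section~\ref{sec:examples}. The Gelfand--Tsetlin subalgebra is a limit of Bethe subalgebras \cite{IR}, and Coulomb branches are free over it \cite{BFN0}. By semicontinuity, this gives the flatness of $\sigma$ for $C$ in an unspecified dense open set. The integrable system $\sigma$ is a multiplicative Hitchin system, and its general fibers have been studied by Elliott and Pestun \cite{EP}, following Hurtubise and Markman \cite{HM}. As far as we know, Question~\ref{Q:main} had not been answered for general $\g$ and $\lambda$.

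We show that $\sigma^{-1}(0)$ is isotropic in each stratum of $\W^\lambda$. The idea of doing so through a reduction to a Borel subgroup comes from the work of Laumon \cite{La} and Ginzburg \cite{Gi} on the global nilpotent cone. Here the reduction leaves a local term at the pole. This term is treated in Section~\ref{sec:slices}, where we also recall what we need about the slices. Theorem~\ref{Th:classical} is proved in Section~\ref{sec:classical}. In Section~\ref{sec:rs}, we compute the Poisson centralizer of $\F^\lambda_C$ for regular semisimple $C$. Theorem~\ref{Th:quantum} is deduced in Section~\ref{sec:quantum}, and Section~\ref{sec:examples} contains examples and a further question.

\section{Slices in the affine Grassmannian}\label{sec:slices}

Fix a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical $U$, and write $\bb,\mathfrak t,\uu$ for their Lie algebras. Set $\Oc=\C[[t]]$ and $\Kc=\C((t))$. Let $G_-$ be the group of all $g\in G(\C[t^{-1}])$ with $g(\infty)=1$, and define $U_-\subset U(\C[t^{-1}])$ likewise. For dominant cocharacters $\lambda$ and $\mu$, set
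$$\Sc^\mu:=G_-\cap G(\Oc)\,t^\mu\, G(\Oc),\qquad \W^\lambda:=\bigsqcup_{\mu\leq\lambda}\Sc^\mu ,$$
with the reduced structures. The map $G_-\to G(\Kc)/G(\Oc)$ identifies $\W^\lambda$ with an open subset of a Schubert variety, and $\Sc^\mu$ with an open subset of a $G(\Oc)$-orbit.

\begin{Th}[\cite{Ku,KWWY}]\label{Th:slices}
\begin{enumerate}
\item $\W^\lambda$ is an irreducible, normal, Cohen--Macaulay affine variety with rational singularities.
\item The $\Sc^\mu$, $\mu\leq\lambda$, are its symplectic leaves, and $\dim\Sc^\mu=2\langle\rho,\mu\rangle$.
\end{enumerate}
\end{Th}

The group $G$ acts on $\W^\lambda$ by conjugation, preserving the Poisson structure. Loop rotation gives $\C[\W^\lambda]$ a connected positive grading, for which $\sigma_i^{(k)}$ has degree $k$. If $\mu\leq\lambda$, the matrix of $t^\mu$ on $V_i$ has a pole of order at most $m_i$. This is why $\sigma_i^{(k)}$ vanishes on $\W^\lambda$ for $k>m_i$.

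Let $(~|~)$ be the Killing form. Equip $\g(\Kc)$ with the invariant form
$$\langle X,X'\rangle:=\Res_{t=0}\,(X|X')\,dt .$$
The subspaces $\g_+:=\g(\Oc)$ and $\g_-:=t^{-1}\g[t^{-1}]$ are isotropic and complementary, and $\g_+$ is its own orthogonal. For $g\in G_-$, set $L_g:=\Ad_g\g_+$. Since $\Ad_g$ preserves $\g_-$, the space $L_g$ is also its own orthogonal and complementary to $\g_-$. Through right translation, the tangent space to $\Sc^\mu$ at $g$ is
$$T_g=\g_-\cap(\g_++L_g).$$

\begin{Def}\label{def:form}
For $v,v'\in T_g$, choose $X\in\g_+$ with $v-X\in L_g$, and set
$$\Omega_g(v,v'):=\langle X,v'\rangle .$$
\end{Def}

This is the usual residue formula for the symplectic form, cf.~\cite{HM,EP}. We check directly the properties that we use.

\begin{Lem}\label{Lem:form}
$\Omega$ is a well-defined, regular and nondegenerate $2$-form on $\Sc^\mu$. It is invariant under conjugation by $G$. Its pullback by $g(t)\mapsto g(ct)$, for $c\in\C^*$, is $c^{-1}\Omega$.
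\end{Lem}

\begin{proof}
The element $X$ is unique up to $\g_+\cap L_g$, which is orthogonal to $T_g$. So $\Omega_g$ is well defined. Write $v=X+Y$ and $v'=X'+Y'$ with $X,X'\in\g_+$ and $Y,Y'\in L_g$. Then
$$\Omega_g(v,v')+\Omega_g(v',v)=\langle X,Y'\rangle+\langle X',Y\rangle=\langle v,v'\rangle=0 .$$
If $v$ is in the kernel of $\Omega_g$, then $X$ is orthogonal to $\g_+\oplus T_g=\g_++L_g$. Hence $X\in L_g$, and $v\in L_g\cap\g_-=0$.

The tangent bundle is spanned by the regular vector fields $\underline X(g)=\Ad_g(\Ad_g^{-1}X)_-$, $X\in\g_+$, where the subscript denotes the component in $\g_-$. The function $\Omega(\underline X,\underline X')=\langle X,\underline X'\rangle$ is regular, so $\Omega$ is regular. The last two assertions follow from the behavior of $\langle~,~\rangle$ under these transformations.
\end{proof}

We shall use the following extension theorem.

\begin{Th}[Kebekus--Schnell \cite{KS}]\label{Th:KS}
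Let $W$ be a complex variety with rational singularities. Every regular differential form on the smooth locus of $W$ extends to a regular form on any resolution of $W$.
\end{Th}

\begin{Co}\label{Co:local}
$\Omega$ restricts to zero on every smooth locally closed subvariety $Z$ of $\Sc^\mu\cap U_-$.
\end{Co}

\begin{proof}
We may assume that $Z$ is irreducible. Let $\widetilde W\to\W^\mu$ be a resolution that is an isomorphism over the smooth locus. The complement of $\Sc^\mu$ in $\W^\mu$ has codimension at least $2$. So $\Omega$ extends to the smooth locus, and then to a regular form $\widetilde\Omega$ on $\widetilde W$ by Theorem~\ref{Th:KS}.

Let $\eta$ be a large multiple of the sum of the positive coroots. For $c\in\C^*$, set
$$\varphi_c(g)(t):=\eta(c)\,g(ct)\,\eta(c)^{-1}.$$
This is an automorphism of $\Sc^\mu$, and $\varphi_c^*\Omega=c^{-1}\Omega$ by Lemma~\ref{Lem:form}.

In a weight basis of a faithful representation, the matrices $g-1$, for $g\in Z$, strictly raise weights and have bounded degree in $t^{-1}$. For $\eta$ large enough, $\varphi_c$ therefore multiplies each of their coefficients by a positive power of $c$. So $(c,g)\mapsto\varphi_c(g)$ extends to a morphism $\C\times Z\to\W^\mu$.

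On $\C^*\times Z$, this morphism lifts to $\widetilde W$. As the resolution is proper, the lift is defined at the general point of $\{0\}\times Z$. The pullback of $\widetilde\Omega$ is regular near such a point, and its restriction to $\{c\}\times Z$ is $c^{-1}\Omega|_Z$ for $c\neq0$. Hence $\Omega|_Z=0$.
\end{proof}

\section{Proof of Theorem \ref{Th:classical}}\label{sec:classical}

Write $\chi=(\chi_1,\ldots,\chi_\ell)\colon G\to\C^\ell$. By Steinberg \cite{St}, the differential of $\chi$ is surjective exactly at the regular elements. Moreover, the regular elements of a fiber of $\chi$ form a single conjugacy class, which is open in the fiber. It is the whole fiber if these elements are semisimple.

If $\lambda\neq0$, then all the $m_i$ are positive. If in addition $C$ is not regular, then $\sigma_1^{(1)},\ldots,\sigma_\ell^{(1)}$ are linearly dependent. This proves the last assertion of the theorem.

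From now on, $C$ is regular. After conjugation, we may assume that $C\in B$. We claim that the centralizer $G^C$ lies in $B$. Let $C=su$ be the Jordan decomposition. The group $G^s$ is connected, and $u$ is a regular unipotent element of it. So $B\cap G^s$ is the only Borel subgroup of $G^s$ containing $u$. It is therefore normalized by $G^C$, and so contains $G^C$.

Let $\mathscr C\cong G/G^C$ be the conjugacy class of $C$. By the claim, we have a morphism
$$\pi\colon\mathscr C\to G/B,\qquad hCh^{-1}\mapsto hB .$$
Since $B/U$ is commutative, the following holds for points with values in any field extension of $\C$:
\begin{equation}\label{eq:triangular}
x\in\mathscr C\ \text{ and }\ \pi(x)=\gamma B\quad\Longrightarrow\quad\gamma^{-1}x\gamma\in UC .
\end{equation}

\begin{Pro}\label{Pro:isotropic}
Let $\mu\leq\lambda$, and let $Z$ be a smooth irreducible locally closed subvariety of $\sigma^{-1}(0)\cap\Sc^\mu$. Then $\Omega|_Z=0$.
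\end{Pro}

\begin{proof}
Let $\Bbbk$ be an algebraic closure of $\C(Z)$, and let $g\in\Sc^\mu(\Bbbk)$ be the generic point of $Z$. We use the notation of Section~\ref{sec:slices} over $\Bbbk$. A $\C$-derivation $\delta$ of $\Bbbk$ extends to $\Bbbk(t)$ and to $\Bbbk((t))$ by acting on coefficients. It preserves the local ring of every closed point of $\PP^1_\Bbbk$.

The tangent space to $Z$ at $g$ consists of the vectors $\delta g\cdot g^{-1}$. So we fix two derivations $\delta,\delta'$, and we have to prove that $\Omega_g(v,v')=0$ for
$$v:=\delta g\cdot g^{-1},\qquad v':=\delta' g\cdot g^{-1}.$$
Throughout, a prime means that $\delta$ is replaced by $\delta'$.

\smallskip
{\em Step 1: a Borel reduction.}
Set $x:=gC$. Then $v=\delta x\cdot x^{-1}$ and $L_g=\Ad_x\g_+$. Since $\sigma(g)=0$, the element $x$ is a morphism from $\PP^1_\Bbbk\setminus\{0\}$ to the fiber of $\chi$ through $C$, and $x(\infty)=C$. So $x$ maps a neighborhood of $\infty$ to $\mathscr C$. As $G/B$ is projective, $\pi\circ x$ extends to a morphism
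$$\beta\colon\PP^1_\Bbbk\to G/B,\qquad\beta(\infty)=B .$$

Call $\gamma\in G(\Bbbk(t))$ a {\em lift} if $\gamma B=\beta$. The bundle $G\to G/B$ is Zariski locally trivial. Hence for each $p\in\PP^1(\Bbbk)$ there is a lift that is defined at $p$. For $p=\infty$, there is one with $\gamma(\infty)=1$.

Let $\gamma$ be a lift. By \eqref{eq:triangular}, $y:=\gamma^{-1}x\gamma$ lies in $U(\Bbbk(t))C$. Differentiating $x=\gamma y\gamma^{-1}$, we get
\begin{equation}\label{eq:v}
v=z-\Ad_xz+n,\qquad z:=\delta\gamma\cdot\gamma^{-1},\quad n:=\Ad_\gamma(\delta y\cdot y^{-1}).
\end{equation}
The spaces $\bb_\beta:=\Ad_\gamma\bb(\Bbbk(t))$ and $\uu_\beta:=\Ad_\gamma\uu(\Bbbk(t))$ do not depend on $\gamma$. They are stable under $\Ad_x$ and orthogonal to each other, and $n,n'\in\uu_\beta$.

\smallskip
{\em Step 2: a rational function without residue.}
Set
$$f:=(z\,|\,v')-(n\,|\Ad_xz')\in\Bbbk(t).$$
We claim that $f$ does not depend on the lift. A change of lift adds elements $q,q'\in\bb_\beta$ to $z,z'$, and replaces $n$ by $n-q+\Ad_xq$, which is again in $\uu_\beta$. The terms containing $q'$ vanish by orthogonality. So $f$ changes by
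$$(q\,|\,v')+(q-\Ad_xq\,|\Ad_xz')=(q\,|\,v'+\Ad_xz'-z')=(q\,|\,n')=0,$$
as claimed.

Let $p\neq0$, and take a lift defined at $p$. Then $x,v,z$ and, by \eqref{eq:v}, $n$ are regular at $p$, and so are $v',z'$. Hence $f$ is regular at $p$. If $\gamma(\infty)=1$, then $v,v',z,z',n$ all vanish at $\infty$. Therefore $f\in t^{-2}\Bbbk[t^{-1}]$, and
\begin{equation}\label{eq:res}
\Res_{t=0}f\,dt=0 .
\end{equation}

\smallskip
{\em Step 3: the local term.}
Take now a lift defined at $0$, so that $z,z'\in\g_+$. Since $U$ is unipotent, we can write
$$y=h\,y_+,\qquad h\in U_-(\Bbbk),\quad y_+\in U(\Bbbk[[t]])C .$$
The elements $h$ and $g$ are in the same double coset of $G(\Bbbk[[t]])$. So $h$ is a $\Bbbk$-point of $\Sc^\mu\cap U_-$. Also $\Ad_\gamma L_h=L_g$.

The vectors $w:=\delta h\cdot h^{-1}$ and $w'$ are tangent, at its generic point, to the smallest closed complex subvariety of $\Sc^\mu\cap U_-$ containing $h$. By Corollary~\ref{Co:local},
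\begin{equation}\label{eq:local}
\Omega_h(w,w')=0 .
\end{equation}

We have $\delta y\cdot y^{-1}=w+e$, where $e:=\Ad_h(\delta y_+\cdot y_+^{-1})$ lies both in $L_h$ and in $\uu(\Bbbk((t)))$. Choose $P\in\g_+$ with $w-P\in L_h$. Then $n-\Ad_\gamma P\in L_g$. By \eqref{eq:v}, the element $z+\Ad_\gamma P$ of $\g_+$ is congruent to $v$ modulo $L_g$. Thus
$$\Omega_g(v,v')=\langle z,v'\rangle+\langle\Ad_\gamma P,z'\rangle-\langle\Ad_\gamma P,\Ad_xz'\rangle+\langle P,w'\rangle+\langle P,e'\rangle .$$
We evaluate the last four pairings.
\begin{itemize}
\item $\langle\Ad_\gamma P,z'\rangle=0$, because $\g_+$ is isotropic.
\item $\langle\Ad_\gamma P,\Ad_xz'\rangle=\langle n,\Ad_xz'\rangle$, because $L_g$ is isotropic.
\item $\langle P,w'\rangle=\Omega_h(w,w')$, by definition.
\item $\langle P,e'\rangle=\langle w,e'\rangle=0$, because $L_h$ and $\uu(\Bbbk((t)))$ are isotropic.
\end{itemize}
So $\Omega_g(v,v')=\Res_{t=0}f\,dt+\Omega_h(w,w')$, which is zero by \eqref{eq:res} and \eqref{eq:local}.
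\end{proof}

We can now finish the proof. Since $\Omega$ is nondegenerate, Proposition~\ref{Pro:isotropic} gives
$$\dim\big(\sigma^{-1}(0)\cap\Sc^\mu\big)\leq\langle\rho,\mu\rangle\leq b\qquad\text{for all }\mu\leq\lambda .$$
So the $b$ components of $\sigma$, which are homogeneous of positive degree, define a subscheme of codimension $b$ in $\W^\lambda$. The ring $\C[\W^\lambda]$ is Cohen--Macaulay by Theorem~\ref{Th:slices}, so they form a regular sequence. They are then algebraically independent, and homogeneous lifts of a homogeneous basis of $\C[\W^\lambda]/(\sigma_i^{(k)})$ form a basis of $\C[\W^\lambda]$ over $\F_C^\lambda$. In particular, $\sigma$ is faithfully flat. \qed

\section{Regular semisimple elements}\label{sec:rs}

In this section $C$ is regular and semisimple. We may assume that $C\in T$. The first step below uses Steinberg's cross-section \cite{St} multiplied by a cocharacter, a device familiar from the theory of multiplicative affine Springer fibers \cite{Bo}.

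\begin{Lem}\label{Lem:smooth}
There is a point of $\sigma^{-1}(0)\cap\Sc^\lambda$ at which the differential of $\sigma$ is surjective.
\end{Lem}

\begin{proof}
For $x\in G(\Kc)$, consider the linear map
$$D_x\colon\g(\Kc)\to\Kc^\ell,\qquad v\mapsto\big(\tr_{V_i}(vx)\big)_{i}.$$
It vanishes on the image of $1-\Ad_x$.

\smallskip
{\em Step 1.} We construct $x\in G(\Oc)t^\lambda G(\Oc)$ such that
\begin{equation}\label{eq:good}
\chi(x)=\chi(C),\qquad D_x(\g_++\Ad_x\g_+)\supset\textstyle\bigoplus_i t^{-m_i}\Oc .
\end{equation}
Let $\alpha_j$ be the simple roots, $e_j$ corresponding root vectors, and $\dot s_j\in G$ representatives of the simple reflections. For $c\in\Oc^\ell$, set
$$\varepsilon(c):=t^{w_0\lambda}\prod_{j=1}^\ell\exp(c_je_j)\,\dot s_j .$$

The $j$-th factor changes weights by multiples of $\alpha_j$, and the $\alpha_j$ are linearly independent. So the diagonal block of the product on a weight space $V_i[\nu]$ is the product of the diagonal blocks of the factors. Put $n_j=\langle\nu,\alpha_j^\vee\rangle$. The block of the $j$-th factor is zero if $n_j<0$, and is $c_j^{n_j}e_j^{n_j}\dot s_j/n_j!$ otherwise. Consequently
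$$t^{m_i}\chi_i(\varepsilon(c))=\sum_{\substack{\nu\leq\varpi_i\\ \nu\text{ dominant}}}a_{i,\nu}\;t^{\langle\varpi_i-\nu,\,-w_0\lambda\rangle}\prod_jc_j^{\langle\nu,\alpha_j^\vee\rangle},$$
with $a_{i,\nu}\in\C$ and $a_{i,\varpi_i}\neq0$.

All exponents of $t$ here are nonnegative. The term $\nu=\varpi_i$ is $a_{i,\varpi_i}c_i$. The other terms involve only those $c_j$ for which $\varpi_j$ has smaller height than $\varpi_i$. So $c\mapsto(t^{m_i}\chi_i(\varepsilon(c)))_i$ is a triangular polynomial automorphism of $\Oc^\ell$. Choose $c$ with $\chi(\varepsilon(c))=\chi(C)$, and let $x=\varepsilon(c)$. The vectors $(\partial\varepsilon/\partial c_j)\varepsilon^{-1}$ lie in $\Ad_x\g_+$, whence \eqref{eq:good}.

\smallskip
{\em Step 2.} The conditions \eqref{eq:good} are invariant under conjugation by $G(\Oc)$. We show that such a conjugation moves $x$ into $U_-C$.

Since $C$ is regular semisimple, $x$ is a $\Kc$-point of $\mathscr C$. The point $\pi(x)$ of $(G/B)(\Kc)=(G/B)(\Oc)$ lifts to $G(\Oc)$. By \eqref{eq:triangular}, we may thus assume that $x\in U(\Kc)C$.

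Let $U^j$ be the subgroup of $U$ generated by the root subgroups of height at least $j$. Suppose that $x\in U_-\,U^j(\Kc)\,C$, which is true for $j=1$. Then $x=h_-h_+C$ with $h_-\in U_-$ and $h_+\in U^j(\Oc)$. The group $U^j/U^{j+1}$ is central in $U/U^{j+1}$, and $1-\Ad_C$ is invertible on it. So there is $k\in U^j(\Oc)$ with $kh_+Ck^{-1}C^{-1}\in U^{j+1}(\Oc)$, and then $kxk^{-1}\in U_-\,U^{j+1}(\Kc)\,C$.

By induction, we may assume that $x=gC$ with $g\in U_-$. Then $g\in\sigma^{-1}(0)\cap\Sc^\lambda$.

\smallskip
{\em Step 3.} The differential of $\sigma$ at $g$ is the restriction of $D_x$ to $T_g$. Let $p=(p_i)$, where $p_i\in t^{-1}\C[t^{-1}]$ has degree at most $m_i$ in $t^{-1}$. By \eqref{eq:good}, $p=D_x(w)$ for some $w\in\g_++L_g$.

Let $\mathfrak r$ be the sum of the root spaces, so that $\g(\Kc)=\g_-\oplus\mathfrak t(\Oc)\oplus\mathfrak r(\Oc)$. Consider the endomorphism of $\mathfrak r(\Oc)$ sending $X$ to the component of $X-\Ad_xX$ in $\mathfrak r(\Oc)$. It is the sum of $1-\Ad_C$ and of a map that strictly raises the heights of roots, so it is invertible. Subtracting a suitable $X-\Ad_xX$ from $w$, we may therefore assume that
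$$w=v+H,\qquad v\in\g_-,\quad H\in\mathfrak t(\Oc).$$
Then $v\in T_g$. Since $x\in U(\Kc)C$, we have $D_x(H)=D_C(H)\in\Oc^\ell$. But $D_x(H)=p-D_x(v)$ has its entries in $t^{-1}\C[t^{-1}]$. So $D_x(H)=0$ and $D_x(v)=p$.
\end{proof}

\begin{Pro}\label{Pro:maximal}
If $C$ is regular and semisimple, then $\F_C^\lambda$ is its own Poisson centralizer in $\C[\W^\lambda]$.
\end{Pro}

\begin{proof}
The algebra $\F_C^\lambda$ is Poisson-commutative by Theorem~\ref{Th:IR}, and its centralizer is graded. Let $f$ be a homogeneous element of the centralizer, of degree $d$. We work in a small analytic neighborhood of the point given by Lemma~\ref{Lem:smooth}, in the symplectic manifold $\Sc^\lambda$ of dimension $2b$.

There $\sigma$ is a submersion, and the Hamiltonian vector fields of its $b$ components span the tangent spaces to its fibers. So $f=\phi\circ\sigma$, for some function $\phi$ holomorphic near $0\in\C^b$. Applying the Euler vector field of the grading, we see that $\phi$ is weighted homogeneous of degree $d$. The weights are positive, so $\phi$ is a polynomial. Since $\W^\lambda$ is irreducible, $f=\phi\circ\sigma$ everywhere.
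\end{proof}

\section{Proof of Theorem \ref{Th:quantum}}\label{sec:quantum}

We keep the notation $\tau_i^{(k)}(C)$ for the images in $\A$. For regular $C$, let $\Bc'(C)\subset\Bc_\A(C)$ be the subalgebra generated by the $\tau_i^{(k)}(C)$ with $k\leq m_i$. These $b$ elements commute, and their symbols are algebraically independent by Theorem~\ref{Th:classical}. So $\Bc'(C)$ is the polynomial algebra on them, and $\gr\Bc'(C)=\F_C^\lambda$. More precisely, give $\tau_i^{(k)}(C)$ the weight $k$. Then the monomials of weight at most $d$ form a basis of $\Bc'(C)\cap\A_{\leq d}$.

Suppose first that $C$ is regular and semisimple, and let $a\in\A$ commute with $\Bc'(C)$. The symbol of $a$ Poisson-commutes with $\F_C^\lambda$, so it lies in $\F_C^\lambda$ by Proposition~\ref{Pro:maximal}. Subtracting an element of $\Bc'(C)$ and arguing by induction on the degree, we get $a\in\Bc'(C)$. Thus $\Bc'(C)$ is maximal commutative, and so it equals $\Bc_\A(C)$. This proves (4), and (1) for such $C$.

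We pass to an arbitrary regular element. Fix $i$ and $d$. Let $M_1(C),\ldots,M_N(C)$ be the monomials of weight at most $d$ in the $b$ generators above. By Theorem~\ref{Th:IR},
$$C\longmapsto M_1(C)\wedge\cdots\wedge M_N(C)\wedge\tau_i^{(d)}(C)$$
is a morphism from $G$ to the finite-dimensional space $\bigwedge^{N+1}\A_{\leq d}$. It vanishes on the regular semisimple elements, hence everywhere. For every regular $C$, the $M_j(C)$ are linearly independent. So $\tau_i^{(d)}(C)$ is a linear combination of them. Therefore $\Bc_\A(C)=\Bc'(C)$, which proves (1).

The rest is the standard passage from graded to filtered algebras, as in \cite{FO}. By Theorem~\ref{Th:classical}, $\gr\A$ has a homogeneous basis over $\gr\Bc_\A(C)$. Lift it to a family $(a_j)$ in $\A$. By induction on the degree, $(a_j)$ is a basis of $\A$ over $\Bc_\A(C)$, on either side. This proves (2).

Finally, the images of the $a_j$ form a basis of the vector space $\A/\A\mathfrak m$. Those of degree at most $d$ span the image of $\A_{\leq d}$. So this module has the same Hilbert series as $\C[\W^\lambda]/(\sigma_i^{(k)})$. It is therefore nonzero, of Gelfand--Kirillov dimension $b$. Being cyclic, it has a simple quotient, in which the image of $1$ is a nonzero vector annihilated by $\mathfrak m$. This proves (3). \qed

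\section{Nilpotent orbit closures}\label{sec:examples}

Some small slices are closures of nilpotent orbits, and the results then take a concrete form.

Let $G=SL_n$ and $\lambda=(n-1,-1,\ldots,-1)$. Then $\W^\lambda$ consists of the matrices $1+t^{-1}X$ with $X$ nilpotent. The $\sigma_i^{(k)}$ are the nonconstant coefficients of
$$\det\big(z+(1+t^{-1}X)C\big)=\det\big(zC^{-1}+1+t^{-1}X\big).$$
So $\F_C^\lambda$ is the restriction to the nilpotent cone of the Mishchenko--Fomenko algebra with shift $C^{-1}$. We recover the type A case of \cite{Mo}.

Now let $G$ be arbitrary, and let $\lambda$ be the coroot of the highest root. Then $\W^\lambda$ consists of the elements $\exp(t^{-1}X)$, with $X$ in the closure $\overline{\mathbb O}_{\min}$ of the minimal nilpotent orbit \cite{MOV}. The surjectivity of $\sigma$ solves an inverse eigenvalue problem. For any regular $C$, and any polynomials $p_i(z)$ of degree at most $m_i$ with $p_i(0)=\chi_i(C)$, there is $X\in\overline{\mathbb O}_{\min}$ such that
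$$\chi_i(\exp(zX)\,C)=p_i(z),\qquad i=1,\ldots,\ell .$$

The same slice shows that Proposition~\ref{Pro:maximal} does not extend to all regular elements. Take $G=Sp_4$. Then $\overline{\mathbb O}_{\min}=\C^4/\{\pm1\}$ and $m_1=m_2=1$. The algebra $\F_C^\lambda$ is generated by the centralizer $\g^C$, viewed as a space of quadratic forms on $\C^4$. Let $C=(u,-u)\in SL_2\times SL_2\subset Sp_4$, with $u\neq1$ unipotent. This element is regular, and $\g^C$ is spanned by $q_1^2$ and $q_2^2$, where $q_1,q_2$ are Poisson-commuting linear forms. The function $q_1q_2$ Poisson-commutes with $\F_C^\lambda=\C[q_1^2,q_2^2]$, but does not belong to it.

We do not know the answer to the following.

\begin{Quest}
For which $\lambda$, and which regular elements $C$ that are not semisimple, is $\F_C^\lambda$ a maximal Poisson-commutative subalgebra of $\C[\W^\lambda]$?
\end{Quest}

\end{document}
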